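# Sharp essential self-adjointness of many-body relativistic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for essential self-adjointness of stable relativistic Schrödinger operators with any number of particles, of any statistics, and pair potentials of critical homogeneity. It implies that relativistic matter with moving nuclei has a unique quantum dynamics throughout the Lieb–Yau stability range. For $n$ gravitating particles, uniqueness holds up to a fraction $1-O(n^{-2})$ of the coupling at which they collapse. For bosons and large $n$, the thresholds for uniqueness and for collapse interlace.

## 1. Introduction

This paper determines when the Hamiltonian
$$
H=\sum_{j=1}^n(-\Delta_{x_j}+m_j^2)^s-\sum_{i<j}\frac{a_{ij}\big(\frac{x_i-x_j}{|x_i-x_j|}\big)}{|x_i-x_j|^{2s}}-\sum_{j,l}\frac{b_{jl}\big(\frac{x_j-R_l}{|x_j-R_l|}\big)}{|x_j-R_l|^{2s}}\tag{1.1}
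$$
is essentially self-adjoint. Here $x_j\in\mathbb R^N$, $s\in(0,1)$, $N>2s$, $m_j\ge0$, and $a_{ij},b_{jl}\in L^\infty(\mathbb S^{N-1})$ are real. The $R_l$ are finitely many distinct fixed centres, possibly none.

For $N=3$, $s=1/2$ and constant coefficients, (1.1) is the usual model of relativistic atoms, matter and stars [15, 16]. Essential self-adjointness means that the formula determines the quantum dynamics, with no boundary condition to be chosen at collisions. For non-relativistic Coulomb systems this is Kato's theorem [10], valid for all charges. In (1.1) the kinetic and potential energies scale alike at short distances, so the answer depends on the couplings. The many-body operator is customarily defined as a Friedrichs extension.

The particles are divided into species. Each species is bosonic or fermionic and has finitely many spin states. Every term of (1.1) depends only on the species involved, and $a_{ij}$ is even if $i,j$ are of the same species. Distinguishable particles are species with one member. A wave function is *admissible* if it has the prescribed symmetry under exchanges within each species.

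Let $\Omega\subset\mathbb R^{Nn}$ be the set of configurations without collisions. The domain of $H$ is the space $\mathcal D$ of admissible functions in $C_c^\infty(\Omega)$. Write $T=\sum_j(-\Delta_{x_j})^s$, and let $V$ be the potential in (1.1). We assume strict stability:
$$
V\ge-(1-\varepsilon)T-c_0\quad\text{on }\mathcal D,\qquad\text{for some }\varepsilon>0,\ c_0\ge0.\tag{1.2}
$$

We call particles and centres *bodies*. A *cluster* is a set $I$ of at least two bodies, at most one of which is a centre. Let $H_I=T_I+V_I$ be the massless Hamiltonian of these bodies alone.

- If $I$ contains a centre, we put it at the origin, let $X_I$ be the configuration space of $I$, and set $H_I^0=H_I$.
- Otherwise $I$ is called *free*. Then $X_I=\{\sum_{j\in I}x_j=0\}$, and $H_I^0$ is $H_I$ at total momentum zero. Its kinetic part is the Fourier multiplier $\sum_j|\xi_j|^{2s}$, $\xi\in X_I$.

In both cases the *internal space* $X_I$ has dimension $d_I=N(|I|-1)$. Let $\Omega_I$ be its collision-free part. A *collision mode* of $I$ is a nonzero admissible $g\in H^s_{\rm loc}(X_I\setminus\{0\})$ such that $H_I^0g=0$ in the sense of distributions in $\Omega_I$, and
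$$
g(tx)=t^{\,s-d_I/2-\zeta}g(x)\quad(t>0),\qquad\text{with }0<\operatorname{Re}\zeta<s.
$$
Near the origin such a function is square integrable but has infinite kinetic energy.

**Theorem 1.1.** *Assume (1.2). Then $H$ is essentially self-adjoint if and only if no cluster has a collision mode.*

Without the Pauli principle, the condition can be checked with one positive function per cluster.

**Theorem 1.2.** *Assume (1.2), and that no two particles are identical fermions. Then $H$ is essentially self-adjoint if and only if, for every cluster $I$, there is a scalar function $h\in H^s_{\rm loc}(X_I\setminus\{0\})$, positive a.e. and homogeneous of degree $-d_I/2$, with $H_I^0h\ge0$ in $\Omega_I$.*

For $|\theta|<(N-2s)/2$ one has (see [7])
$$
(-\Delta)^s|x|^{s-\frac N2-\theta}=\lambda(\theta)|x|^{-s-\frac N2-\theta},\qquad
\lambda(\theta)=2^{2s}\frac{\Gamma(\frac{N+2s+2\theta}4)\Gamma(\frac{N+2s-2\theta}4)}{\Gamma(\frac{N-2s+2\theta}4)\Gamma(\frac{N-2s-2\theta}4)}.\tag{1.3}
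$$
The function $\lambda$ is even, and strictly decreasing for $\theta\ge0$. For $N>4s$ and $k\ge2$ put $\Lambda_k=\lambda(2s/k)/\lambda(0)$. The following explicit condition applies to all statistics.

**Theorem 1.3.** *Let $N>4s$ and assume (1.2). If $V_I\ge-\Lambda_{|I|}T_I$ on admissible functions for every cluster $I$, then $H$ is essentially self-adjoint. This holds in particular if $V\ge-\Lambda_2T-c_0$ on $\mathcal D$.*

The constant $\Lambda_2$ is independent of $n$, and by (1.3) it is optimal already for two bodies.

For the rest of this introduction let $N=3$ and $s=1/2$. Then
$$
\lambda(\theta)=\theta\cot\frac{\pi\theta}2,\qquad \Lambda_k=\frac{\pi}{2k}\cot\frac{\pi}{2k},\qquad\Lambda_2=\frac\pi4 .
$$
By Hardy's inequality, the closure of $H$ is unchanged if $\Omega$ is replaced by $\mathbb R^{3n}$ in the definition of $\mathcal D$.

**Corollary 1.4.** *Consider any number of electrons (fermions of charge $-1$ with two spin states) and of nuclei of charges $Z_l>0$, with at least one of each. Let them interact by Coulomb forces with fine structure constant $\alpha>0$, and put $Z=\max_lZ_l$.*

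*(i) If the nuclei are fixed and $Z\alpha<2/\pi$, then $H$ is essentially self-adjoint if and only if $Z\alpha\le1/2$.*

*(ii) If the nuclei move, with arbitrary masses and statistics, then $H$ is essentially self-adjoint whenever $Z\alpha\le2/\pi$ and $\alpha\le1/94$.*

Part (ii) is a relativistic counterpart of Kato's theorem. For the physical value of $\alpha$ it covers $Z\le87$.

Next consider $n\ge2$ identical gravitating particles:
$$
H_n(\kappa)=\sum_{j=1}^n\sqrt{-\Delta_{x_j}+m^2}-\kappa\sum_{i<j}|x_i-x_j|^{-1},\qquad\kappa\ge0 .
$$
Let $\kappa_n$ be the largest $\kappa$ for which $H_n(\kappa)$ is bounded below. By scaling, (1.2) holds exactly when $\kappa<\kappa_n$. Lieb and Yau [15] proved that $n\kappa_n$ for bosons, and $n^{2/3}\kappa_n$ for fermions, have positive finite limits. The latter gives the Chandrasekhar mass.

**Theorem 1.5.** *(i) For bosons and for fermions, $H_n(\kappa)$ is essentially self-adjoint if $\kappa\le(1-Cn^{-2})\kappa_n$, where $C>0$ does not depend on $n$.*

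*(ii) For bosons there is $\kappa_n^*\in(0,\kappa_n)$ such that, for $\kappa<\kappa_n$, the operator $H_n(\kappa)$ is essentially self-adjoint if and only if $\kappa\le\kappa_n^*$. For all large $n$,*
$$
\kappa_{n+1}\le\kappa_n^*<\kappa_n .
$$

Thus a large boson star has a unique dynamics as long as it would remain strictly stable with one more particle. For large $n$ and $\kappa_n^*<\kappa<\kappa_n$, every proper subsystem is essentially self-adjoint while the whole system is not. Hence clusters of every large size are needed in Theorem 1.1. We make no claim when (1.2) fails.

For one particle and one centre, the Coulomb threshold $Z\alpha=1/2$ goes back to Kato [11] and Herbst [8], and its sharpness to Le Yaouanc, Oliver and Raynal [14]. The closest earlier work is that of Fall and Felli [5], who treated one particle and one centre for all $N$, $s$ and $b$. They expressed the answer through an eigenvalue $\mu_1(b)$ on a half-sphere: if $\nu^2=(N-2s)^2/4+\mu_1(b)>0$, the operator is essentially self-adjoint exactly when $\nu\ge s$. For $s=1$, see [9, 19] for one pole, [6] for several poles, and [2, 13] for sufficient conditions with many particles. We know of no earlier necessary and sufficient condition for three or more moving particles.

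The proof in [5] uses the Caffarelli–Silvestre extension and pointwise bounds. For several particles the symbol $\sum|\xi_j|^{2s}$ is singular along subspaces, the collision set is stratified, and fermions obey no maximum principle. We therefore prove Theorem 1.1 with $L^2$ estimates only.

For sufficiency (Section 3) we argue by induction on the size of a cluster. The induction hypothesis gives regularity away from the total collision. At the total collision we rewrite the equation with a dilation-invariant operator whose Mellin symbol is compact. This follows Kondrat'ev's approach to conical points [12], with weighted bounds of Combes–Thomas type [3]. For necessity (Section 4) we place a collision mode in the full system.

Theorem 1.2, an analogue of the Allegretto–Piepenbrink principle, is proved in Section 5. Section 6 compares the energy with a localization error, in the spirit of the Agmon-type argument of [17]. In Section 7 we show that binding one more boson yields more than enough energy to absorb this error.

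## 2. Preliminaries and notation

Since $0\le(t+m^2)^s-t^s\le m^{2s}$, the masses contribute a bounded operator, and we set them to zero. In this section $X$ is either a configuration space or the internal space of a cluster, and $H=T+V$ and $\Omega$ refer to it. We write $r=|x|$ and $\|\cdot\|$ for the $L^2$ norm. For a pair $p$ of bodies, not both centres, $r_p$ is their distance. Put $W=\sum_pr_p^{-2s}$, so that $|V|\le CW$. On an internal space $r_p\le\sqrt2\,r$.

Moving particle $j$ alone by $z\in\mathbb R^N$, and recentring if necessary, is a translation $\ell_jz$ of $X$. Its length is a constant multiple of $|z|$, and these translations span $X$. Define symmetric measures $J_j$ and $J=\sum_jJ_j$ on pairs $(x,x')$ by
$$
\int F\,dJ_j=\frac{c_{N,s}}2\int_X\int_{\mathbb R^N}F(x,x+\ell_jz)\,\frac{dz\,dx}{|z|^{N+2s}},
$$
where $c_{N,s}$ is the constant in the singular integral for $(-\Delta)^s$. A prime denotes evaluation at $x'$. The kinetic form is $T=\sum_jT_j$, where
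$$
T_j[u,v]=\int(u-u')\cdot\overline{(v-v')}\,dJ_j,\qquad T_j[u]=T_j[u,u].
$$
The fractional Hardy inequality [8], applied on the planes $x+\ell_j\mathbb R^N$, gives
$$
\lambda(0)\|r_p^{-s}u\|^2\le T_j[u]\qquad(j\in p).\tag{2.1}
$$
We write $\dot H^s$ for the completion of $C_c^\infty(X)$ in the norm $T[u]^{1/2}$.

The symbol $\psi$ of $T$ is comparable to $|\xi|^{2s}$. Since $2s-1\le s$, it satisfies
$$
|\psi(\xi+\eta)-\psi(\xi)|\le C\langle\eta\rangle^2\langle\xi\rangle^s.\tag{2.2}
$$
By Young's inequality and duality, for $\chi\in C_c^\infty(X)$,
$$
[T,\chi]:L^2\to H^{-s}\quad\text{and}\quad[T,\chi]:H^s\to L^2\quad\text{are bounded}.\tag{2.3}
$$
Let $\mathcal L\supset L^2$ be the space with norm $\|u\|_{\mathcal L}=\|\min(r^s,r^{-3s})u\|$.

**Lemma 2.1.** *If $Q\subset X$ is compact and $\delta>0$, then*
$$
\int_{x\in Q,\ |x-x'|>\delta}|\varphi|\,|u'|\,dJ\le C\|\varphi\|\,\|u\|_{\mathcal L}.
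$$

**Proof.** On the plane $x+\ell_j\mathbb R^N$, the function $\max(|x'|^{-s},|x'|^{3s})|x-x'|^{-N-2s}$ is square integrable over $|x-x'|>\delta$, uniformly for $x\in Q$, because $2s<N$. Apply the Cauchy–Schwarz inequality on each plane, and then over the set of planes. ∎

Thus $Hu$ is a distribution on $\Omega$ whenever $u\in\mathcal L\cap L^2_{\rm loc}(\Omega)$. We write $Hu\in H^{-s}$ if it is the restriction to $\Omega$ of an element of $H^{-s}(X)$.

Call $f$ a *multiplier* if it is real, bounded and locally Lipschitz in $\Omega$, with $|\nabla f|\le C\sum_pr_p^{-1}$. Splitting the integral at $|z|=c\min_pr_p$ gives
$$
\int|f(x)-f(x+\ell_jz)|^2|z|^{-N-2s}dz\le CW(x).
$$
By (2.1), multiplication by $f$ is bounded on $H^s$ and on $\dot H^s$. Using cut-offs $\eta(r_p/\delta)$, one sees that $C_c^\infty(\Omega)$ is dense in both spaces. Nonnegative functions can be approximated by nonnegative ones.

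Expanding the integrand gives the localization formula (compare [16, Theorem 9])
$$
H[fu]=\operatorname{Re}H[u,f^2u]+\int(f-f')^2\operatorname{Re}(u\cdot\overline{u'})\,dJ.\tag{2.4}
$$
It holds for a multiplier $f$ if $u\in\dot H^s$. By Lemma 2.1, it also holds if $u\in\mathcal L$ and $f$ has compact support in an open set where $u$ is locally in $H^s$. For $f>0$ the last integral is at most $B_f[fu]$, where
$$
B_f[w]=\int G\big(\log(f'/f)\big)|w||w'|\,dJ,\qquad G(t)=2\cosh t-2 .
$$

**Lemma 2.2.** *(i) If $j\in p$ and $0\le\theta<(N-2s)/2$, then*
$$
\int G\big(\theta\log(r_p'/r_p)\big)|w||w'|\,dJ_j\le(\lambda(0)-\lambda(\theta))\|r_p^{-s}w\|^2 .
$$
*(ii) On an internal space, $B_{r^{2s}}[w]\le M_0\|r^{-s}w\|^2$ for some constant $M_0$.*

**Proof.** Use $2|w||w'|\le|w|^2\phi'/\phi+|w'|^2\phi/\phi'$ and the symmetry of $J_j$. For (i), take $\phi=r_p^{s-N/2}$. The resulting integral in $z$ is evaluated by (1.3) with exponents $0$ and $\pm\theta$.

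For (ii), take $\phi=r^{s-N/2}$. By scaling we need a bound, uniform in $|x|=1$, on
$$
\int G(2s\log t)\,t^{s-N/2}|z|^{-N-2s}dz,\qquad t=|x+\ell_jz|.
$$
The integrand is $O(|z|^{2-N-2s})$ near $z=0$ and $O(|z|^{s-3N/2})$ at infinity. Where $t$ is small it is $O(|z-z_0|^{-s-N/2})$, with $z_0$ the minimum point of $t$. All three are integrable. ∎

**Lemma 2.3.** *Under (1.2) the following are equivalent.*

*(a) $H$ is essentially self-adjoint.*

*(b) Every admissible $u\in L^2$ with $Hu\in H^{-s}$ lies in $H^s$.*

*(c) Every admissible $u\in L^2$ with $(H+c_0+1)u=0$ in $\Omega$ lies in $H^s_{\rm loc}(X)$.*

**Proof.** Statement (a) means that the equation in (c) has only the trivial solution [18, Theorem X.26]. Assume (a) and let $u$ be as in (b). The Lax–Milgram theorem gives an admissible $v\in H^s$ with $(H+c_0+1)v=(H+c_0+1)u$ in $\Omega$. Hence $u=v$.

Clearly (b) implies (c). If (c) holds, apply (2.4) with a cut-off $f=\eta(x/L)$. It gives $\|fu\|^2\le CL^{-2s}\|u\|^2$, and so $u=0$. ∎

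The same proof applies if only some of the pairs are counted in $V$ and $\Omega$, and if symmetry is imposed only under a subgroup of the permutations.

For a free cluster, the Fourier transform in the centre of mass variable decomposes $H_I$ into operators
$$
H_I^P=\psi(-i\nabla+P)+V_I\quad\text{on }X_I,\qquad P\in X_I^\perp .
$$

**Lemma 2.4.** *If $V\ge-\beta T-c_0$ on $\mathcal D$, then $V_I\ge-\beta T_I$ on admissible functions for every cluster $I$. For a free cluster, the same holds at each total momentum $P$.*

**Proof.** Choose a configuration $x^0$ at which the bodies of $I$ coincide and there is no other collision. Let $\varphi$ be an admissible test function for $H_I$, and let $\varphi_\delta$ be its $L^2$-normalized rescaling to size $\delta$ around the collision point. Fix a smooth function $\phi$ of the other particles, supported close to their positions.

The admissible projection of $\varphi_\delta\otimes\phi$ is a multiple of a sum of permuted copies, supported in separated balls. The cross terms in $T$, and the potentials not in $V_I$, stay bounded as $\delta\to0$. Insert this function in the assumed inequality, multiply by $\delta^{2s}$, and let $\delta\to0$. The last assertion follows by concentrating the total momentum at $P$. ∎

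## 3. Essential self-adjointness

We assume (1.2). By Lemma 2.4, $H_I\ge\varepsilon T_I$ for all clusters. A configuration $x^0$ determines disjoint clusters, namely its maximal sets of coinciding bodies.

**Lemma 3.1.** *Suppose that $H_I$ is essentially self-adjoint for every cluster $I$ determined by $x^0$. Then every admissible $u\in L^2$ with $Hu\in H^{-s}$ is in $H^s$ near $x^0$.*

**Proof.** Let $H'=T+\sum_IV_I$, summed over these clusters, and let $\Omega'$ exclude only collisions within them. Impose symmetry only under the permutations fixing $x^0$. Then $H'$ is the tensor sum of the $H_I$ and of free one-particle operators. It is essentially self-adjoint [18, Theorem VIII.33], and $H'\ge\varepsilon T$.

Let $\chi$ be a radial cut-off to a small ball centred at $x^0$. On this ball $H-H'$ is a bounded potential, and $\Omega$ agrees with $\Omega'$. By (2.3), $H'(\chi u)\in H^{-s}$. Lemma 2.3 for $H'$ gives $\chi u\in H^s$. ∎

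**Lemma 3.2.** *Let $I$ be free.*

*(i) If $u\in L^2(X_I)$, $H_I^0u\in H^{-s}$ and $\phi\in C_c^\infty(X_I^\perp)$, then $H_I(u\otimes\phi)\in H^{-s}$.*

*(ii) If $H_I^0$ is essentially self-adjoint, so is $H_I$.*

**Proof.** By (2.2), $H_I^P-H_I^0$ maps $L^2$ to $H^{-s}$ with norm at most $C\langle P\rangle^2$. This proves (i).

For (ii), let $u\in L^2$ be admissible with $(H_I+1)u=0$. Testing with tensor products shows that $(H_I^P+1)\hat u(\cdot,P)=0$ in $\Omega_I$ for almost every $P$. Hence $H_I^0\hat u(\cdot,P)\in H^{-s}$, and $\hat u(\cdot,P)\in H^s$ by Lemma 2.3. Since $H_I^P\ge0$, it vanishes. ∎

We now fix a cluster and write $X=X_I$, $d=d_I$ and $H=H_I^0$. All functions are admissible. The next two lemmas use only the inequality
$$
H\ge\varepsilon T-M_1r^{-2s}.\tag{3.1}
$$
Under (1.2) it holds with $M_1=0$. The case $M_1>0$ is needed in Section 7.

Fix $M\ge M_1+4M_0+1$ and put $H_M=H+Mr^{-2s}$. For $w\in L^2$ define
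$$
Kw=r^{-s}v,\qquad\text{where }v\in\dot H^s\text{ solves }H_Mv=Mr^{-s}w.\tag{3.2}
$$
The operator $K$ is self-adjoint on $L^2$ and commutes with the dilations $U_tw=t^{d/2}w(t\,\cdot)$. Its norm is $M\sup_v\|r^{-s}v\|^2/H_M[v]$. Therefore
$$
\|K\|<1\iff H\ge c\,r^{-2s}\text{ for some }c>0.\tag{3.3}
$$
In particular $\|K\|<1$ under (1.2), by (2.1).

Let $Y_\theta=\{w:r^\theta w\in L^2\}$ and $Y=\{w:\min(r,r^{-1})^{2s}w\in L^2\}$. Then $Y_\theta\subset Y$ for $|\theta|\le2s$, and $r^sY=\mathcal L$.

**Lemma 3.3.** *(i) $K$ extends boundedly to $Y$, and to each $Y_\theta$ with $|\theta|\le2s$. The map $w\mapsto v=r^sKw$ is continuous from $Y$ to $H^s_{\rm loc}(X\setminus\{0\})$, and $H_Mv=Mr^{-s}w$ in $\Omega$.*

*(ii) Let $v\in L^2\cap H^s_{\rm loc}(X\setminus\{0\})$. If $\operatorname{Re}H_M[v,f^2v]\le0$ for all radial Lipschitz $f$ with compact support in $X\setminus\{0\}$, then $v=0$.*

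**Proof.** (i) Let $f>0$ be radial, with $|d\log f/d\log r|\le2s$. Suppose first that $f$ and $1/f$ are bounded. By (2.4) and Lemma 2.2(ii), the solution of (3.2) satisfies
$$
\varepsilon T[fv]+\|fKw\|^2\le\operatorname{Re}H_M[v,f^2v]\le M\|fw\|\,\|fKw\|.\tag{3.4}
$$
Thus $T[fv]^{1/2}+\|fKw\|\le C\|fw\|$. For $w$ compactly supported in $X\setminus\{0\}$, truncation and Fatou's lemma remove the boundedness assumption on $f$. Take $f=r^\theta$ or $f=\min(r,r^{-1})^{2s}$ and extend by density. The equation passes to the limit by Lemma 2.1.

(ii) Choose $f$ to be a 2-Lipschitz function of $r^s$, equal to $r^s$ for $1/L\le r\le L$. By (2.4),
$$
(M-M_1)\|r^{-s}fv\|^2\le H_M[fv]\le4B_{r^s}[r^sv]\le4M_0\|v\|^2 .
$$
Let $L\to\infty$ and use $M-M_1>4M_0$. ∎

Let $S$ be the unit sphere of $X$. For $|\operatorname{Re}\zeta|<2s$, define $E_\zeta:L^2(S)\to Y$ by $E_\zeta\phi=r^{-d/2-\zeta}\phi(x/r)$. Since $K$ commutes with dilations, there is an operator $K(\zeta)$ on $L^2(S)$ with
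$$
KE_\zeta=E_\zeta K(\zeta).
$$
We use the Mellin transform and its Plancherel identity:
$$
\tilde w(\zeta)(\omega)=\int_0^\infty t^{d/2+\zeta}w(t\omega)\frac{dt}t,\qquad\int_{\mathbb R}\|\tilde w(\theta+i\tau)\|^2d\tau=2\pi\|r^\theta w\|^2.\tag{3.5}
$$

**Lemma 3.4.** *(i) $K(\zeta)$ is compact and analytic in $\zeta$. Its norm tends to zero as $|\operatorname{Im}\zeta|\to\infty$, uniformly for $|\operatorname{Re}\zeta|\le3s/2$. The inverse $(1-K(\zeta))^{-1}$ is meromorphic.*

*(ii) If $w\in Y_{\theta_1}\cap Y_{\theta_2}$ and $-2s\le\theta_1<\operatorname{Re}\zeta<\theta_2\le2s$, then $\widetilde{Kw}(\zeta)=K(\zeta)\tilde w(\zeta)$.*

*(iii) $\sup_{\tau\in\mathbb R}\|K(i\tau)\|=\|K\|$, and $K(\zeta)^*=K(-\bar\zeta)$.*

**Proof.** By Lemma 3.3(i) and Rellich's theorem, $K$ is compact from $Y$ to $L^2(\{1<r<2\})$. Also $E_\zeta$ is analytic. Hence $K(\zeta)$ is compact and analytic.

Let $\|\phi_k\|=1$, $|\operatorname{Re}\zeta_k|\le3s/2$ and $|\operatorname{Im}\zeta_k|\to\infty$. Then $E_{\zeta_k}\phi_k$ is bounded in $Y$. It tends weakly to zero, as one sees by testing with smooth functions and integrating by parts in $r$. So $K(\zeta_k)\phi_k\to0$. The analytic Fredholm theorem [18, Theorem VI.14] completes (i).

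For (ii), note that $\|r^\theta U_tw\|=t^{-\theta}\|r^\theta w\|$. Thus
$$
E_\zeta\tilde w(\zeta)=\int_0^\infty t^\zeta U_tw\,\frac{dt}t
$$
is a Bochner integral in $Y$, and $K$ commutes with it.

By (ii) and (3.5), $K$ is unitarily equivalent to multiplication by $K(i\tau)$. This gives the norm identity and shows that each $K(i\tau)$ is self-adjoint. The formula for the adjoint follows by analytic continuation. ∎

If $\phi=K(\zeta)\phi\ne0$ and $0<\operatorname{Re}\zeta<s$, then $g=r^sE_\zeta\phi$ is a collision mode. Indeed, Lemma 3.3(i) gives its local regularity and $H_Mg=Mr^{-2s}g$. The next theorem therefore proves sufficiency in Theorem 1.1.

**Theorem 3.5.** *Assume (1.2). If, for every cluster, $1-K(\zeta)$ is injective for $0<\operatorname{Re}\zeta<s$, then the Hamiltonian (1.1) is essentially self-adjoint.*

**Proof.** By Lemmas 3.1 and 2.3 it suffices to show that every $H_I$ is essentially self-adjoint. We argue by induction on $|I|$. By Lemma 3.2(ii) we need only treat $H=H_I^0$. Let $u\in L^2(X)$ solve $(H+1)u=0$ in $\Omega$. By Lemma 2.3 it is enough to prove that $u\in H^s_{\rm loc}(X)$.

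**Step 1.** A nonzero point of $X$ determines only clusters smaller than $I$, and none if $|I|=2$. Apply Lemma 3.1 to the system $H_I$, using $u\otimes\phi$ and Lemma 3.2(i) if $I$ is free. We obtain $u\in H^s_{\rm loc}(X\setminus\{0\})$.

Let $\chi\in C_c^\infty(X)$ be radial and equal to $1$ near $0$. Put
$$
v=\chi u,\qquad F=Hv=-v+[T,\chi]u .
$$
We claim that $(1+r^{3s})F\in L^2$. Write $u=u_1+u_2$, where $u_1\in H^s$ and $u_2$ vanishes near $\operatorname{supp}\nabla\chi$. Then $[T,\chi]u_1\in L^2$ by (2.3). Only jumps longer than some $\delta>0$ contribute to $[T,\chi]u_2$, so this is in $L^2$ too. Outside a large ball $F=Tv$, and the weighted bound there is the dual form of Lemma 2.1.

**Step 2.** Put $w=r^{-s}v$ and $q=M^{-1}r^sF$. Then $w\in Y_\theta$ for $s\le\theta\le2s$, and $q\in Y_\theta$ for $-s\le\theta\le2s$. Moreover $H_Mv=Mr^{-s}(w+q)$.

By Lemma 3.3(i), $r^sK(w+q)$ solves the same equation and lies in $L^2\cap H^s_{\rm loc}(X\setminus\{0\})$. Lemma 3.3(ii), applied to the difference, gives $w=K(w+q)$. Consequently
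$$
\tilde w(\zeta)=(1-K(\zeta))^{-1}K(\zeta)\tilde q(\zeta)\qquad(s<\operatorname{Re}\zeta<2s).\tag{3.6}
$$
This continues $\tilde w$ meromorphically to $-s<\operatorname{Re}\zeta<2s$.

**Step 3.** There is no pole on the line $\operatorname{Re}\zeta=s$. Such a pole would force $\int\|\tilde w(\theta+i\tau)\|^2d\tau\to\infty$ as $\theta\downarrow s$, contrary to (3.5) and $w\in Y_s\cap Y_{2s}$. There is no pole in $0<\operatorname{Re}\zeta<s$, by the hypothesis and compactness. There is none on $\operatorname{Re}\zeta=0$, because $\|K\|<1$.

For large $|\operatorname{Im}\zeta|$, (3.6) and Lemma 3.4(i) give $\|\tilde w(\zeta)\|\le\|\tilde q(\zeta)\|$ in the strip $0\le\operatorname{Re}\zeta\le3s/2$. So $\tilde w$ is analytic in this closed strip, with bounded $L^2$ norms on vertical lines. The Paley–Wiener theorem yields $w\in L^2$. Hence $v=r^sK(w+q)\in\dot H^s$, and $u\in H^s_{\rm loc}(X)$. ∎

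## 4. Non-essential self-adjointness

**Theorem 4.1** (Necessity in Theorem 1.1). *Assume (1.2). If some cluster has a collision mode, then the Hamiltonian (1.1) is not essentially self-adjoint.*

**Proof.** Let $g$ be a mode of $I$. Then $g\in\mathcal L$. Let $\chi$ be a radial cut-off to a small ball about the origin of $X_I$, and put $v=\chi g$. Since $\operatorname{Re}\zeta<s$, we have $v\in L^2$. Since $\operatorname{Re}\zeta>0$, the function $r^{-s}v$ is not square integrable near $0$. By (2.1), $v$ is not in $H^s$ near $0$.

In $\Omega_I$ we have $H_I^0v=[T,\chi]g$. Choose $\chi_1\in C_c^\infty$ equal to $1$ near $\operatorname{supp}\chi$. Then $[T,\chi]\chi_1g\in H^{-s}$ by (2.3), and
$$
[T,\chi](1-\chi_1)g=-\chi T((1-\chi_1)g)\in L^2
$$
by Lemma 2.1. Thus $H_I^0v\in H^{-s}$.

Choose $x^0$ as in the proof of Lemma 2.4. Multiply $v$ by a smooth function of the remaining variables, including the centre of mass if $I$ is free, so as to obtain a function $\Phi$ supported near $x^0$ and not in $H^s$. The potentials outside $V_I$ are bounded on its support. By Lemma 3.2(i), $H\Phi\in H^{-s}$ for the full Hamiltonian.

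The admissible projection of $\Phi$ has the same property. Near $x^0$ it is a nonzero multiple of $\Phi$, so it is not in $H^s$. This violates Lemma 2.3(b). ∎

Theorem 1.1 is proved. We have also shown that the hypothesis of Theorem 3.5 is necessary.

## 5. Positive supersolutions

Suppose that no two particles are identical fermions. For a scalar function $\varphi$ on the configuration space of $I$, put $\Phi=(\sum_\pi|\varphi\circ\pi|^2)^{1/2}$, summing over the permutations within species. The triangle inequality gives $T[\Phi]\le\sum_\pi T[\varphi\circ\pi]$. Multiplying $\Phi$ by a symmetric spin vector makes it admissible. Hence the inequalities of Lemma 2.4 hold for all scalar functions.

We may therefore construct $K$ on all scalar functions. It acts on admissible functions componentwise. For real $\theta$, let $\varrho(\theta)$ be the spectral radius of the scalar operator $K(\theta)$.

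**Lemma 5.1.** *Assume (3.1) for all scalar functions.*

*(i) The function $\varrho$ is even and convex on $(-2s,2s)$. The number $\varrho(\theta)$ is an eigenvalue of $K(\theta)$ with a positive, permutation-invariant eigenfunction.*

*(ii) If $\varrho(s)\le1$, then $\varrho(\theta)<1$ for $|\theta|<s$.*

*(iii) $\varrho(s)\le1$ if and only if there is a function $h$ as in Theorem 1.2.*

**Proof.** Testing (3.2) with $v_-$ shows that $K$ preserves positivity. The form $H_M$ is irreducible. Indeed, if it splits along a set $A$, then $J(A\times A^c)=0$. So $1_A$ is invariant under the translations $\ell_jz$, which span $X$. Hence $(H_M+1)^{-1}$ improves positivity [18, Theorem XIII.44]. By comparison, so do $K$ and $K(\theta)$.

(i) If $\gamma>\varrho(\theta)$, then $\phi=\sum_{m\ge0}\gamma^{-m}K(\theta)^m1$ is positive and satisfies $K(\theta)\phi\le\gamma\phi$. Conversely, the existence of such a positive $\phi$ implies $\varrho(\theta)\le\gamma$. To see this when $\varrho(\theta)>0$, pair with the nonnegative Krein–Rutman eigenfunction of $K(\theta)^*$. Hölder's inequality
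$$
K(w_0^{1-t}w_1^t)\le(Kw_0)^{1-t}(Kw_1)^t
$$
now shows that $\varrho$ is log-convex.

It is even by Lemma 3.4(iii). Thus $\varrho(\theta)\ge\varrho(0)=\|K(0)\|>0$. The Krein–Rutman theorem provides the eigenfunction, which we sum over permutations.

(ii) Otherwise convexity gives $\varrho\equiv1$ on $[-s,s]$. This contradicts the meromorphy of $(1-K(\zeta))^{-1}$.

(iii) If $\varrho(s)\le1$, take the eigenfunction $\phi$ of $K(s)$ and put $h=r^sE_s\phi$. Then
$$
Hh=M(\varrho(s)^{-1}-1)r^{-2s}h\ge0 .
$$
Conversely, write a given $h$ as $r^sE_s\phi$. Let $0\le w\le E_s\phi$ have compact support in $X\setminus\{0\}$, and put $v=r^sKw-h$. Then $H_Mv\le0$ and $v_+\le r^sKw\in L^2$. For $f$ as in Lemma 3.3(ii),
$$
H_M[v_+,f^2v_+]\le H_M[v,f^2v_+]\le0 .
$$
So $v_+=0$. Letting $w\uparrow E_s\phi$ gives $K(s)\phi\le\phi$, and hence $\varrho(s)\le1$. ∎

**Proof of Theorem 1.2.** We have $|K(\zeta)\phi|\le K(\operatorname{Re}\zeta)|\phi|$. If $\varrho(s)\le1$ for every cluster, Lemma 5.1(ii) therefore verifies the hypothesis of Theorem 3.5.

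Suppose instead that $\varrho(s)>1$ for some cluster. Since $\varrho(0)<1$, we have $\varrho(\theta)=1$ for some $\theta\in(0,s)$. The eigenfunction, multiplied by a symmetric spin vector, gives a collision mode, and Theorem 4.1 applies. Lemma 5.1(iii) completes the proof. ∎

## 6. Explicit conditions

We return to arbitrary statistics and assume (1.2).

**Lemma 6.1.** *Let $0<\theta<s$. Let $f>0$ be a permutation-invariant $C^1$ function on $\Omega_I$, homogeneous of degree $\theta$, with $f\le Cr^\theta$ and $|\nabla f|\le Cf\sum_pr_p^{-1}$. Suppose that, for some $\gamma<1$,*
$$
B_f[w]\le\gamma H_I^0[w]\qquad\text{for all admissible }w\in H^s .
$$
*Then $I$ has no collision mode with $\operatorname{Re}\zeta=\theta$.*

**Proof.** Suppose that $g$ is such a mode. Take $\eta_0\in C_c^\infty(-1,1)$ with $0\le\eta_0\le1$ and $\eta_0=1$ near $0$. Put $\eta=\eta_0(L^{-1}\log r)$ and $w=\eta fg$. For every $\delta>0$,
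$$
(\eta f-\eta'f')^2\le(1+\delta)\eta\eta'(f-f')^2+C_\delta(\eta-\eta')^2\max(r,r')^{2\theta}.
$$
By (2.4) and the equation for $g$,
$$
H_I^0[w]\le(1+\delta)B_f[w]+\frac{C_\delta}{L^2}\int_{|\log r|<L}\log^2(r'/r)\max(r,r')^{2\theta}|g||g'|\,dJ .
$$
The measure in the last integral is dilation invariant. Its mass over $\{1<r<2\}$ is finite. Near the diagonal this is because $\log^2(r'/r)\le C|x-x'|^2$. Away from the diagonal it follows from Lemma 2.1, since $(1+\log^2r)(1+r)^{2\theta}g\in\mathcal L$. So the integral is $O(L)$.

Choosing $(1+\delta)\gamma<1$, we get $H_I^0[w]=O(1/L)$. But $H_I^0[w]\ge c\|r^{-s}w\|^2\ge c'L$, a contradiction. ∎

**Proof of Theorem 1.3.** We show that a cluster of size $k$ with $V_I\ge-\Lambda_kT_I$ has no mode. For $0<\theta<s$ take
$$
f=\prod_pr_p^{\,2\theta/(k(k-1))},
$$
the product running over all pairs in $I$. When particle $j$ moves, $\log(f'/f)$ is the average of $(2\theta/k)\log(r_p'/r_p)$ over the $k-1$ pairs containing $j$. Convexity of $G$, Lemma 2.2(i) and (2.1) give
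$$
B_f[w]\le\Big(1-\frac{\lambda(2\theta/k)}{\lambda(0)}\Big)T[w].
$$
This constant is strictly smaller than $1-\Lambda_k$, while $H_I^0\ge(1-\Lambda_k)T$. Lemma 6.1 and Theorem 1.1 apply. The last assertion follows from Lemma 2.4 and $\Lambda_k\ge\Lambda_2$. ∎

**Proof of Corollary 1.4.** (i) Drop the repulsion, and use a partition of unity in $\mathbb R^3$ separating the nuclei. By (2.1) and (2.4), $V\ge-\frac\pi2Z\alpha\,T-c_0$. Thus (1.2) holds. If $Z\alpha\le1/2$, Theorem 1.3 applies.

Otherwise $Z\alpha=\lambda(\zeta)$ for some $\zeta\in(0,1/2)$. By (1.3), $|x|^{-1-\zeta}$ is then a collision mode for one electron and a nucleus of charge $Z$.

(ii) Split the kinetic energy as $T=T_{\rm el}+T_{\rm nuc}$. We use the stability theorem of Lieb and Yau [16, Theorem 2], with the reduction to equal charges from [4]. It states that $T_{\rm el}+V\ge0$ on antisymmetric electronic wave functions, for all particle numbers and all fixed nuclear positions, provided $Z\alpha\le2/\pi$ and $\alpha\le1/94$. Here $V$ includes the nuclear repulsion.

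Hence $H\ge T_{\rm nuc}$. Also $H\ge T-CT_{\rm nuc}$, by (2.1) applied in the nuclear variables. A convex combination gives (1.2).

A cluster of only electrons or only nuclei has $V_I\ge0$, so it has no mode. For any other cluster and $0<\theta<1/2$, let $f$ be the geometric mean of $r_p^\theta$ over its electron–nucleus pairs. Convexity of $G$, Lemma 2.2(i) and (2.1) give
$$
B_f\le2\Big(1-\frac{\lambda(\theta)}{\lambda(0)}\Big)T_{\rm nuc}\le\Big(2-\frac\pi2\Big)H_I^0 .
$$
Since $2-\pi/2<1$, Lemma 6.1 excludes all modes. ∎

## 7. Gravitating particles

Here $N=3$, $s=1/2$ and $V=-\kappa W$. By Lemma 2.4, $\kappa_k$ is nonincreasing in $k$. By (2.1), $\kappa_k\ge4/(\pi k)$.

**Proof of Theorem 1.5(i).** By Theorem 1.3 it suffices that $\kappa\le\Lambda_k\kappa_k$ for $2\le k\le n$. The asymptotics of $\kappa_n$ give $\delta>0$ such that $\frac\pi4\kappa_k\ge\kappa_n$ for $k\le\delta n$. For $\delta n<k\le n$ we have $\Lambda_k\ge1-Cn^{-2}$ and $\kappa_k\ge\kappa_n$. ∎

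**Proof of Theorem 1.5(ii).** As in Section 5, we work with scalar functions.

**Step 1: the threshold.** Let $\kappa^*$ be the supremum of those $\kappa<\kappa_n$ for which $H_n(\kappa)$ is essentially self-adjoint. It is positive by Theorem 1.3. A positive supersolution remains one when $\kappa$ decreases. So Theorem 1.2 gives essential self-adjointness for all $\kappa<\kappa^*$.

We prove by induction on $k\le n$ that $\kappa^*<\kappa_k$, and that a cluster $I$ of size $k$ has a positive supersolution at coupling $\kappa^*$. By Theorem 1.2, this shows that $\kappa_n^*=\kappa^*$ is the required threshold.

Take a finite smooth partition $\sum\chi_i^2=1$ on $X_I\setminus\{0\}$, homogeneous of degree zero and supported in narrow cones. On each cone, $W$ is the sum of the potentials of disjoint smaller clusters, up to $O(r^{-1})$. The localization errors in (2.4) are at most $C\|r^{-1/2}u\|^2$. The induction hypothesis therefore gives (3.1), uniformly for $\kappa\le\kappa^*$.

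Construct $K_\kappa$ with a common $M$. The solutions of (3.2) satisfy
$$
H_M(\kappa)(v_{\kappa^*}-v_\kappa)=(\kappa^*-\kappa)Wv_{\kappa^*}.
$$
Repeating the estimate (3.4) and using (2.1), we find $\|K_\kappa-K_{\kappa^*}\|_{Y\to Y}\le C(\kappa^*-\kappa)$. The spectral radius is continuous on compact operators. So Lemma 5.1(iii) gives $\varrho(s)\le1$ at $\kappa^*$, and provides the supersolution.

By Lemmas 3.4(iii) and 5.1(ii), at $\kappa^*$ we have $\|K\|\le\|K(0)\|=\varrho(0)<1$. Combining (3.3) and (3.1) gives $H_I^0\ge\varepsilon'T$ for some $\varepsilon'>0$. To restore the centre of mass, replace a function $\varphi$ by its $L^2$ norm over $X_I^\perp$. This preserves the potential energy and does not increase the kinetic energy. Hence $H_I\ge\varepsilon'T_I$, so $\kappa^*<\kappa_k$.

**Step 2: a trial state with one more particle.** Let $\kappa<\kappa_{n+1}$. Suppose that a cluster $I$ of size $k\le n$ has a mode, with $\theta=\operatorname{Re}\zeta\in(0,1/2)$. By the proof of Theorem 1.3,
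$$
\kappa>\Lambda_k\kappa_k\ge\frac{4\Lambda_k}{\pi k}.\tag{7.1}
$$
Since $\kappa_{n+1}\to0$, $k$ is large when $n$ is large. We shall reach a contradiction for all large $k$, uniformly in $\theta$.

We regard functions on internal spaces as translation-invariant functions. For $x\in\Omega_I$ and $y\in\mathbb R^3$ put
$$
\phi_x(y)=\prod_{j=1}^k|y-x_j|^{-8/(5k)},\qquad\Theta(x)=\int\phi_x^2\,dy,\qquad\mu_x=\frac{\phi_x^2}{\Theta(x)},\qquad U(x)=\sum_j\int\frac{\mu_x(y)}{|y-x_j|}\,dy .
$$
The function $\Theta$ is finite and homogeneous of degree $-1/5$, and $\Theta\ge cr^{-1/5}$. On the ball $|y-x_j|<\frac12\min_pr_p$, all factors of $\phi_x$ except the $j$-th are comparable to constants. It follows that $|\nabla\log\Theta|\le CU\le C_kW$. Thus $f=\Theta^{-5\theta}$ is a weight of the kind required in Lemma 6.1.

For $w\in H^{1/2}(X_I)$, define $\Psi(x,y)=w(x)\sqrt{\mu_x(y)}$ on the internal space of $k+1$ particles. We first estimate the kinetic energy of the new particle. We use the elementary Stroock–Varopoulos inequality
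$$
(a-b)^2\le\tfrac12(a^2-b^2)(\log a-\log b)\qquad(a,b>0)
$$
and the identity $\sqrt{-\Delta}\,(-\log|y|)=\pi/(2|y|)$. They give
$$
\langle\phi_x,\sqrt{-\Delta}\,\phi_x\rangle\le\frac12\int\phi_x^2\,\sqrt{-\Delta}\log\phi_x\,dy=\frac{2\pi}{5k}\,\Theta(x)U(x).\tag{7.2}
$$
To justify the symmetrization, restrict to $|y-y'|>\delta$ and let $\delta\to0$. The truncated singular integrals increase to their limit, because $\log|y|$ is subharmonic.

**Step 3: moving an old particle.** Let $x'$ be obtained from $x$ by moving particle $j$. Put
$$
t(y)=\log\frac{\phi_{x'}(y)}{\phi_x(y)}=\frac8{5k}\log\frac{|y-x_j|}{|y-x_j'|},\qquad A=\int\sqrt{\mu_x\mu_{x'}}\,dy .
$$
Let $\mathbb E$ denote expectation with respect to $A^{-1}\sqrt{\mu_x\mu_{x'}}\,dy$. Then
$$
A^{-2}=\mathbb Ee^t\,\mathbb Ee^{-t},\qquad\Theta'/\Theta=\mathbb Ee^t/\mathbb Ee^{-t}.
$$
The first identity gives $2(1-A)\le A\,\mathbb EG(t)$.

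Define $\sigma\ge0$ by $e^\sigma=\mathbb Ee^{|t|}$. Then $e^{-\sigma}\le\mathbb Ee^{\pm t}\le e^\sigma$. Hence $A^{-1}\le e^\sigma$ and $|\log(f'/f)|\le5\sigma$. Moreover
$$
e^\sigma G(5\sigma)\le G(6\sigma)\le\mathbb EG(6t),
$$
the last step by Jensen's inequality for $u\mapsto u^6+u^{-6}$. We conclude that
$$
\max\big\{2(1-A),\ G(\log(f'/f))\big\}\le\int\sqrt{\mu_x\mu_{x'}}\,G(6t)\,dy .
$$

Multiply this by $|w||w'|$, integrate with respect to $J_j$, and sum over $j$. Apply Lemma 2.2(i) to $\Psi$, the pair $\{j,k+1\}$ and the exponent $48/(5k)$. Since $\lambda$ is smooth and even, $\lambda(0)-\lambda(48/(5k))\le Ck^{-2}$. Using also
$$
\int|\Psi(x,y)-\Psi(x',y)|^2dy=|w-w'|^2+2(1-A)\operatorname{Re}(w\overline{w'}),
$$
we obtain, with $C$ independent of $k$ and $\theta$,
$$
B_f[w]\le\frac C{k^2}\int U|w|^2,\qquad\sum_{j\le k}T_j[\Psi]\le T[w]+\frac C{k^2}\int U|w|^2.\tag{7.3}
$$

**Step 4: conclusion.** By (7.2), (7.3) and $U\le C_kW$, we have $\Psi\in H^{1/2}$. Since $\kappa<\kappa_{n+1}\le\kappa_{k+1}$, the energy of $\Psi$ is nonnegative. Therefore
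$$
H_I^0[w]\ge\Big(\kappa-\frac{2\pi}{5k}-\frac C{k^2}\Big)\int U|w|^2 .
$$
Now $4/\pi>2\pi/5$ and $\Lambda_k\to1$. By (7.1), the bracket is at least $c/k$ for large $k$, with $c>0$ absolute. With (7.3) this gives $B_f\le Ck^{-1}H_I^0$. For large $k$, Lemma 6.1 excludes the mode, a contradiction.

Hence, for large $n$, $H_n(\kappa)$ is essentially self-adjoint whenever $\kappa<\kappa_{n+1}$. This proves $\kappa_{n+1}\le\kappa_n^*$. ∎

The Krein–Rutman theorem used in Section 5 can be found in [1, Theorem 19.2]: a compact positive operator with positive spectral radius has that radius as an eigenvalue, with a nonnegative eigenvector.

## References

[1] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[2] M. Combescure-Moulin, J. Ginibre, Essential self-adjointness of many particle Schrödinger Hamiltonians with singular two-body potentials, *Ann. Inst. H. Poincaré A* 23 (1975), 211–234.

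[3] J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973), 251–270.

[4] I. Daubechies, E. H. Lieb, One-electron relativistic molecules with Coulomb interaction, *Comm. Math. Phys.* 90 (1983), 497–510.

[5] M. M. Fall, V. Felli, Sharp essential self-adjointness of relativistic Schrödinger operators with a singular potential, *J. Funct. Anal.* 267 (2014), 1851–1877.

[6] V. Felli, E. M. Marchini, S. Terracini, On Schrödinger operators with multipolar inverse-square potentials, *J. Funct. Anal.* 250 (2007), 265–316.

[7] R. L. Frank, E. H. Lieb, R. Seiringer, Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators, *J. Amer. Math. Soc.* 21 (2008), 925–950.

[8] I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, *Comm. Math. Phys.* 53 (1977), 285–294.

[9] H. Kalf, U.-W. Schmincke, J. Walter, R. Wüst, On the spectral theory of Schrödinger and Dirac operators with strongly singular potentials, *Lecture Notes in Math.* 448, Springer, 1975, 182–226.

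[10] T. Kato, Fundamental properties of Hamiltonian operators of Schrödinger type, *Trans. Amer. Math. Soc.* 70 (1951), 195–211.

[11] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[12] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obshch.* 16 (1967), 209–292.

[13] V. F. Kovalenko, Yu. A. Semenov, Essential self-adjointness of many-particle Hamiltonian operators of Schrödinger type with singular two-particle potentials, *Ann. Inst. H. Poincaré A* 26 (1977), 325–332.

[14] A. Le Yaouanc, L. Oliver, J.-C. Raynal, The Hamiltonian $(p^2+m^2)^{1/2}-\alpha/r$ near the critical value $\alpha_c=2/\pi$, *J. Math. Phys.* 38 (1997), 3997–4012.

[15] E. H. Lieb, H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, *Comm. Math. Phys.* 112 (1987), 147–174.

[16] E. H. Lieb, H.-T. Yau, The stability and instability of relativistic matter, *Comm. Math. Phys.* 118 (1988), 177–213.

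[17] G. Nenciu, I. Nenciu, On confining potentials and essential self-adjointness for Schrödinger operators on bounded domains in $\mathbb R^n$, *Ann. Henri Poincaré* 10 (2009), 377–394.

[18] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I, II, IV, Academic Press, 1972–1978.

[19] B. Simon, Essential self-adjointness of Schrödinger operators with singular potentials, *Arch. Rational Mech. Anal.* 52 (1973), 44–48.
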